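\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ipr}[1]{\langle #1\rangle}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Bounds between all s-numbers\\ by a single exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ullrich's inequality $a_n(S)\le e\,(n+1)\,h_n(S)$
between the approximation and Hilbert numbers of an operator, including the
factor $\sqrt{e\,(n+1)}$ when the domain or the target is a Hilbert space.
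We exchange the last row and column of one diagonal matrix and read off all
cases from the resulting inequality. Only the singular value decomposition and
the Hahn--Banach theorem are used. We also halve the constants in the
corresponding bounds for nonsymmetric convex sets.
\end{abstract}

\section{Introduction}

Singular values can be extended in many ways to operators between normed
spaces, and Pietsch's s-numbers~\cite{Pietsch-s,Pietsch87} provide a common
framework for these extensions. Every s-number sequence, for instance that of
the Bernstein numbers~$b_n$, the Gelfand numbers~$c_n$ or the Kolmogorov
numbers~$d_n$, lies between the Hilbert numbers~$h_n$ and the approximation
numbers~$a_n$. An upper bound for $a_n$ in terms of $h_n$ therefore compares
all of them at once.

Mityagin and Henkin~\cite{MH} showed $d_n\le(n+1)^2\,b_n$ and expected a linear
factor to be enough. Carl and Pietsch~\cite{CP78} raised the analogous question
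for $a_n$ and~$h_n$. Pietsch~\cite[11.12.3]{Pietsch-ideals} bounded $c_n$ and
$d_n$ by a linear factor times the geometric mean of $h_0,\dots,h_n$, and
Pukhov~\cite{Pu79} obtained $d_n\le\sqrt{e\,(n+1)}\,b_n$ in Hilbert space.
The problem was recently solved by Ullrich~\cite{U26}, who proved
\[
  a_n(S)\;\le\; e\,(n+1)\,h_n(S),
\]
with the square root of this factor if one of the two spaces is a Hilbert
space. Both orders are optimal. We refer to~\cite{U26} for the examples and
for more history.

\medskip

Ullrich's proof introduces the supremum $\Delta_k(S)$ of $|\det(BSA)|$ over
contractions $A\colon\ell_2^k\to X$ and $B\colon Y\to\ell_2^k$, and estimates
$\Delta_{n+1}/\Delta_n$ from both sides. The upper estimate compresses a pair of
order $n+1$ and invokes a characterization of $h_n$ by
Bauhardt~\cite{Bauhardt}. The lower estimate enlarges an almost maximal pair of
order~$n$, with optimized weights. For the Hilbert space cases, the argument is
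run twice more, with suprema over coisometries and over isometries.

Here we stay in order $n+1$. We take \emph{any} pair for which $BSA$ is
invertible, make $BSA$ diagonal, and replace the vector and the functional
belonging to the smallest entry $\sigma_n$ by arbitrary $x\in X$ and $b\in Y'$.
This multiplies the determinant by
\[
  \ipr{(S-L)x,b}\,/\,\sigma_n,
\]
where $L$ has rank at most $n$ and does not depend on $x$ or $b$. The numerator
controls $a_n(S)$ and the denominator is at most $h_n(S)$, so both sides of the
theorem appear in one identity. Consequently,
\begin{enumerate}[label=(\roman*)]
\item there is no comparison of different orders, and of the upper estimate
      only the singular value decomposition remains;
\item no almost maximal pair is selected, no weight is optimized, and no result
      on s-numbers is quoted;
\item the Hilbert space cases need no new supremum, because they follow from
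      the same inequality by inserting an orthogonal $x$ or~$b$.
\end{enumerate}

Several ingredients are not new. The supremum $\Delta_{n+1}(S)$, the form
of~$L$, the Cauchy--Schwarz estimate for an added vector, and the use of the
vectors and functionals annihilated by $S-L$ all come from~\cite{U26}. Writing
an approximation error as a quotient of determinants is the basis of the
maximal-volume method of Goreinov and Tyrtyshnikov~\cite{GT01}. Osinsky and
Zamarashkin~\cite{OZ18} discard small singular values in that method, and their
construction gives $a_n\le4n\,h_n$, $n\ge1$, for matrices acting from $\ell_1$
to~$\ell_\infty$, see~\cite[Theorem~4]{U26b}. Our contribution is the exchange
of the smallest singular pair within a fixed order, with the savings
(i)--(iii).

\medskip

Sections~\ref{sec:exchange} and~\ref{sec:proof} contain the proof.
Section~\ref{sec:sets} is a supplement on widths of convex sets.

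\section{Setting and main result}\label{sec:setting}

Let $X$ and $Y$ be normed spaces, both real or both complex, and let
$\calL(X,Y)$ be the space of bounded linear operators between them. The value
of $b\in Y'$ at $y\in Y$ is written $\ipr{y,b}$. A \emph{contraction} is an
operator of norm at most one. For $S\in\calL(X,Y)$ and $n\in\N_0$, the
approximation and Hilbert numbers are
\begin{align*}
 a_n(S)&\;:=\;\inf\bigl\{\norm{S-L}\colon\; L\in\calL(X,Y),\ \rank L\le n\bigr\},\\
 h_n(S)&\;:=\;\sup\bigl\{a_n(BSA)\colon\; A\in\calL(\ell_2,X),\
        B\in\calL(Y,\ell_2)\text{ contractions}\bigr\}.
\end{align*}

\begin{theorem}[{Ullrich~\cite[Theorem~1]{U26}}]\label{thm:main}
Let $S\in\calL(X,Y)$ and $n\in\N_0$. Then
\[
  a_n(S)\;\le\; e\,(n+1)\;h_n(S).
\]
If at least one of $X$ and $Y$ is a Hilbert space, then
\[
  a_n(S)\;\le\;\sqrt{e\,(n+1)}\;\,h_n(S).
\]
\end{theorem}

We put $m:=n+1$ and number the coordinates of $\ell_2^m$ from $0$ to~$n$.
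Operators $A\colon\ell_2^m\to X$ and $B\colon Y\to\ell_2^m$ are given by vectors
$x_j\in X$ and functionals $b_i\in Y'$ through
\[
  A\xi=\sum_{j=0}^n\xi_j\,x_j,\qquad By=\bigl(\ipr{y,b_i}\bigr)_{i=0}^n,
\]
so that $BSA$ is the matrix $(\ipr{Sx_j,b_i})_{i,j}$. If $A$ and $B$ are
contractions, its smallest singular value satisfies
\begin{equation}\label{eq:sigma}
  \sigma_n(BSA)\;=\;\min_{\norm\xi=1}\norm{BSA\xi}\;\le\;h_n(S).
\end{equation}
To see this, regard $\ell_2^m$ as a subspace of $\ell_2$, extend $A$ by zero,
and note that any operator of rank at most $n$ vanishes on a unit vector
of~$\ell_2^m$.

\begin{remark}[Other s-numbers]
Nothing about $h_n$ beyond~\eqref{eq:sigma} will be used. Any s-number sequence
$(s_n)$ has this property, since for invertible $T=BSA$ the norming and ideal
axioms give $1=s_n(T^{-1}BSA)\le s_n(S)/\sigma_n(T)$. The proof thus applies
directly with $s_n$ in place of~$h_n$.
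\end{remark}

\section{An exchange identity}\label{sec:exchange}

We call a pair $(A,B)$ as above \emph{diagonal} if
\[
  BSA=\diag(\sigma_0,\dots,\sigma_n)\qquad\text{with}\qquad
  \sigma_0\ge\dots\ge\sigma_n>0.
\]
With such a pair we associate the operator $L\in\calL(X,Y)$ of rank at most $n$
given by
\[
  Lx\;:=\;\sum_{j<n}\frac{\ipr{Sx,b_j}}{\sigma_j}\;Sx_j .
\]

\begin{lemma}\label{lem:exchange}
Let $(A,B)$ be diagonal, $x\in X$ and $b\in Y'$. Let $\tA$ and $\tB$ arise from
$A$ and $B$ by replacing $x_n$ with $x$ and $b_n$ with~$b$. Then
\[
  \det(\tB S\tA)\;=\;\det(BSA)\cdot\frac{\ipr{(S-L)x,b}}{\sigma_n}.
\]
\end{lemma}

\begin{proof}
The matrix $\tB S\tA$ differs from $BSA$ only in the last row and column. For
each $j<n$, subtract $\ipr{Sx,b_j}/\sigma_j$ times column $j$ from the last
column. The result is lower triangular with diagonal
$\sigma_0,\dots,\sigma_{n-1},\ipr{Sx-Lx,b}$.
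\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may suppose $\rank S>n$, as otherwise $a_n(S)=0$. Let
\[
  \Delta\;:=\;\sup\bigl\{|\det(BSA)|\colon\;
  A\in\calL(\ell_2^m,X),\ B\in\calL(Y,\ell_2^m)\text{ contractions}\bigr\}.
\]
Then $\Delta\le\norm S^m$. Moreover $\Delta>0$, because $SA$ is injective for
some $A$, and then $BSA$ is invertible for some $B$ by the Hahn--Banach theorem.

Take any contractions $A$ and $B$ with $\det(BSA)\ne0$. By the singular value
decomposition, composing them with unitary matrices makes the pair diagonal,
and this changes neither their norms nor $|\det(BSA)|$.
Lemma~\ref{lem:exchange}, inequality~\eqref{eq:sigma} and the homogeneity of the
determinant give
\begin{equation}\label{eq:key}
  |\det(BSA)|\cdot|\ipr{(S-L)x,b}|
  \;\le\; h_n(S)\,\Delta\,\norm{\tA}^m\,\norm{\tB}^m
\end{equation}
for all $x\in X$ and $b\in Y'$.

Let $\norm x,\norm b\le 1/\sqrt m$. Writing $\xi':=(\xi_0,\dots,\xi_{n-1},0)$,
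we have
\begin{align*}
  \norm{\tA\xi}^2&\;\le\;\bigl(\norm{\xi'}+|\xi_n|\,\norm x\bigr)^2
     \;\le\;\bigl(1+\tfrac1m\bigr)\norm\xi^2,\\
  \norm{\tB y}^2&\;\le\;\norm{By}^2+|\ipr{y,b}|^2
     \;\le\;\bigl(1+\tfrac1m\bigr)\norm y^2,
\end{align*}
so $\norm{\tA}^m$ and $\norm{\tB}^m$ are at most $\sqrt e$. The supremum of
$|\ipr{(S-L)x,b}|$ over these $x$ and $b$ is $\norm{S-L}/m\ge a_n(S)/m$.
Hence~\eqref{eq:key} yields
\begin{equation}\label{eq:last}
  |\det(BSA)|\cdot a_n(S)\;\le\; e\,m\;h_n(S)\,\Delta .
\end{equation}
Taking the supremum over $A$ and $B$ and cancelling $\Delta$ proves the first
bound.

\medskip

Suppose that $X$ is a Hilbert space. Since $(S-L)x_j=0$ for $j<n$, the value
$\ipr{(S-L)x,b}$ is unchanged when $x$ is projected orthogonally onto
$\{x_0,\dots,x_{n-1}\}^\perp$. In~\eqref{eq:key}, let $x$ run through the
\emph{unit} ball of this subspace, and let $\norm b\le1/\sqrt m$ as before. The
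supremum of $|\ipr{(S-L)x,b}|$ is now $\norm{S-L}/\sqrt m$, while
$\norm{\tA}\le1$ because
\[
  \norm{\tA\xi}^2\;=\;\norm{A\xi'}^2+|\xi_n|^2\norm x^2\;\le\;\norm\xi^2 .
\]
So~\eqref{eq:last} holds with $\sqrt{e\,m}$ in place of $e\,m$.

If $Y$ is a Hilbert space, then so is $Y'$. We have $\ipr{(S-L)x,b_i}=0$ for
$i<n$, and $\norm B=\sup_{\norm\xi\le1}\norm{\sum_i\xi_ib_i}$, and likewise
for~$\tB$. The previous paragraph therefore applies with the roles of $x$ and
$b$ interchanged. \qed

\medskip

\begin{remark}[Iterating the exchange]
Fix $\theta>1$ and a diagonal pair of contractions. If
$\norm{S-L}>\theta\,e\,m\,\sigma_n$, then a suitable exchange, followed by
division of $\tA$ and $\tB$ by $\sqrt{1+1/m}$, gives contractions for which the
modulus of the determinant has grown by a factor of at least~$\theta$. We
diagonalize and repeat. As the determinants are bounded, we reach after
finitely many steps a pair with
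\[
  \sigma_n\;\le\;h_n(S)\;\le\;a_n(S)\;\le\;\norm{S-L}
  \;\le\;\theta\,e\,(n+1)\,\sigma_n .
\]
One pair thus provides both the approximation and the lower bound. Iterations
that increase a volume are familiar from rank-revealing matrix factorizations,
see e.g.~\cite{GE96}.
\end{remark}

\section{Widths of nonsymmetric convex sets}\label{sec:sets}

Let $X$ and $Y$ be real, $S\in\calL(X,Y)$, and let $F\subseteq X$ be a nonempty
convex set whose image $S(F)$ is bounded. We call $A\in\calL(\ell_2^m,X)$
\emph{inscribed}, with center $z$, if $z+A\xi\in F$ whenever $\norm\xi\le1$.
As in~\cite{KNU,U26}, put
\begin{align*}
 a_n(S,F)&\;:=\;\inf\Bigl\{\sup_{f\in F}\norm{Sf-Lf-y_0}\colon\;
     y_0\in Y,\ L\in\calL(X,Y),\ \rank L\le n\Bigr\},\\
 h_n(S,F)&\;:=\;\sup\bigl\{\sigma_n(BSA)\colon\; A\text{ inscribed},\
     B\in\calL(Y,\ell_2^m),\ \norm B\le1\bigr\}.
\end{align*}
The following result is~\cite[Theorem~7]{U26} without its factor $2$ in the
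nonsymmetric cases. That gain comes from inscribing a larger ellipsoid in a
cone, namely the one known from the nonsymmetric case of John's theorem.

\begin{theorem}\label{thm:sets}
For all $n\in\N_0$,
\[
  a_n(S,F)\;\le\;\bigl(e\,(n+1)\bigr)^{3/2}\,h_n(S,F).
\]
The exponent can be replaced by $1$ if $Y$ is a Hilbert space or $F=-F$, and by
$1/2$ if both conditions hold.
\end{theorem}

\begin{proof}
If $S(F)$ lies in a translate of a subspace of dimension at most $n$, then
$L=PS$, with a bounded projection $P$ onto that subspace, shows $a_n(S,F)=0$.
Otherwise $F$ contains an $m$-dimensional simplex on which $S$ is injective.
The supremum $\Delta_F$ of $|\det(BSA)|$ over inscribed $A$ and contractions $B$
is then positive, and it is finite because $S(F)$ is bounded.

Take such a pair with nonzero determinant and center $z$, and make it diagonal
as before. For $f\in F$ and $b\in Y'$, form $\tA$ and $\tB$ with $x:=f-z$, and
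put
\[
  A_0:=\tA\,\diag(\alpha,\dots,\alpha,\beta),\qquad
  \alpha:=\sqrt{\frac{m-1}{m+1}},\qquad \beta:=\frac1{m+1}.
\]
For $\norm\xi\le1$ we have
$\alpha\norm{\xi'}+\beta(1+\xi_n)\le\sqrt{\alpha^2+\beta^2}+\beta=1$. Therefore
\[
  z+\beta x+A_0\xi\;=\;z+\alpha A\xi'+\beta(1+\xi_n)(f-z)
\]
is a convex combination of $z$, $f$ and a point $z+A\eta$ with $\norm\eta\le1$,
and $A_0$ is inscribed. By concavity of the logarithm (with $\alpha^0:=1$),
\[
  -\log(\alpha^n\beta)\;=\;\frac12\int_{m-1}^{m+1}(1+\log t)\,dt
  \;\le\;\log(e\,m).
\]
Since $\det(\tB SA_0)=\alpha^n\beta\det(\tB S\tA)$, Lemma~\ref{lem:exchange}
gives
\begin{equation}\label{eq:sets}
  |\det(BSA)|\cdot|\ipr{(S-L)(f-z),b}|
  \;\le\; e\,m\;h_n(S,F)\,\Delta_F\,\norm{\tB}^m .
\end{equation}
If $F=-F$, then $A$ is also inscribed with center $-z$, so by convexity we may
take $z=0$. We then use $\alpha:=\sqrt{m/(m+1)}$ and $\beta:=1/\sqrt{m+1}$.
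Now $\alpha\norm{\xi'}+\beta|\xi_n|\le1$, so $A_0$ is inscribed with center $0$.
As $\alpha^n\beta=\alpha^m/\sqrt m\ge1/\sqrt{e\,m}$,
inequality~\eqref{eq:sets} holds with $\sqrt{e\,m}$ in place of $e\,m$.

Finally, let $b$ vary as in Section~\ref{sec:proof}. This replaces the pairing
in~\eqref{eq:sets} by $\norm{(S-L)(f-z)}$, and $\norm{\tB}^m$ by $\sqrt{e\,m}$,
or by $1$ if $Y$ is a Hilbert space. The supremum of $\norm{(S-L)(f-z)}$ over
$f\in F$ is at least $a_n(S,F)$. It remains to take the supremum over $A$ and
$B$ and to cancel~$\Delta_F$.
\end{proof}

\end{document}
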